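\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,a4wide}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{question}[theorem]{Question}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\SL}{\operatorname{SL}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\im}{\operatorname{Im}}
\numberwithin{equation}{section}

\title{Serre's uniformity question over number fields\\ and proper subgroups of Cartan normalisers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
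\maketitle

\begin{abstract}
Furio and Lombardo proved that, for $p>37$, the mod-$p$ Galois image of a non-CM elliptic curve over $\Q$ is never a proper subgroup of the normaliser of a non-split Cartan subgroup. We prove an analogue in every degree. If $E$ is a non-CM elliptic curve over the field $\Q(j(E))$, of degree $d$, and $p>c(\varepsilon)d^{2+\varepsilon}$, then its mod-$p$ image is not a proper subgroup of the normaliser of any Cartan subgroup. Hence, unless $E$ has a rational $p$-isogeny, the image either contains $\SL_2(\F_p)$ or is a full Cartan normaliser. The result is unconditional and effective. The recently announced solution of Serre's uniformity question, which we do not use, applies only when $p\gg d^4$.
\end{abstract}

\tableofcontents

\section{Introduction}

Let $E$ be an elliptic curve over a number field $K$, without complex multiplication over $\overline{K}$. Serre \cite{Serre} showed that the representation
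\[
\rho_{E,p}:\operatorname{Gal}(\overline{K}/K)\to\operatorname{Aut}(E[p])\cong\GL_2(\F_p)
\]
is onto once $p$ is large in terms of $E$ and $K$, and he asked whether the dependence on $E$ can be removed. If the field is allowed to vary as well, the problem takes the following form.

\begin{question}\label{q}
Let $E$ be a non-CM elliptic curve over a number field of degree $d$. How large can $p$ be, in terms of $d$, if $\im\rho_{E,p}$ does not contain $\SL_2(\F_p)$? Which groups can occur?
\end{question}

A subgroup of $\GL_2(\F_p)$ that does not contain $\SL_2(\F_p)$ lies in a Borel subgroup, or lies in the normaliser of a Cartan subgroup, or has projective image $A_4$, $S_4$ or $A_5$. For $d=1$ and $p>37$, work of Serre, Mazur \cite{Mazur78} and Bilu--Parent--Rebolledo \cite{BP,BPR} leaves only the subgroups of the non-split normaliser $C_{ns}^+(p)$. Zywina \cite{Zywina} reduced the proper subgroups to a single one, of index $3$, and Le Fourn and Lemos \cite{LL} excluded it for $p>1.4\cdot10^7$. The remaining primes were treated in \cite{FL}; see \cite{BFL} for the $p$-adic images.

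\begin{theorem}[Furio, Lombardo]\label{thm:FL}
Let $E/\Q$ be a non-CM elliptic curve and let $p>37$ be a prime. Then $\im\rho_{E,p}$ is $\GL_2(\F_p)$ or a conjugate of $C_{ns}^+(p)$.
\end{theorem}

The proof combines a formal immersion argument with Runge's method, and both steps are sensitive to the base field. In degree $2$, the points of the non-split Cartan curve $X_{ns}(p)$ have been studied for $p=7,11,13$ by Michaud-Jacobs \cite{MJ}, and over a fixed imaginary quadratic field by Florit \cite{Florit}. For general $d$, Turcas \cite{Turcas} deduced from the Bombieri--Lang conjecture that the prime in Question \ref{q} is bounded in terms of $d$. The strongest statement known to us was announced in December 2026 by Alp\"oge and a collaborator: the image contains $\SL_2(\F_p)$ whenever
\begin{equation}\label{eq:announced}
p>2^{2^{2^{20}}}d^4 .
\end{equation}
We refer to \cite[\S1.4]{Turcas} for this statement, and to \cite[footnote 1]{BMV} for a report on the formal verification of the announced work.

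In this article we extend the exclusion of proper subgroups in Theorem \ref{thm:FL} to all degrees, with the exponent $2+\varepsilon$ in place of the exponent $4$ of \eqref{eq:announced}.

\begin{theorem}\label{thm:main}
For every $\varepsilon>0$ there is an effectively computable constant $c(\varepsilon)$ with the following property. Let $E$ be a non-CM elliptic curve over the number field $K=\Q(j(E))$, let $d=[K:\Q]$, and let $p>c(\varepsilon)d^{2+\varepsilon}$ be a prime. If $\im\rho_{E,p}$ is contained in the normaliser of a Cartan subgroup, split or not, then it is equal to that normaliser.

If no conjugate of $E$ with a different $j$-invariant is isogenous to $E$ over $\overline\Q$, the same holds for $p>c\,d^2$, where $c$ is absolute and effective.
\end{theorem}

This gives the following counterpart of the dichotomy in Theorem \ref{thm:FL}.

\begin{theorem}\label{thm:class}
Let $E$, $K$ and $d$ be as in Theorem \ref{thm:main} and let $p>c(\varepsilon)d^{2+\varepsilon}$. Then $\im\rho_{E,p}$ contains $\SL_2(\F_p)$, or it is the full normaliser of a Cartan subgroup, or $E$ has exactly one $K$-rational subgroup of order $p$.
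\end{theorem}

\begin{remark}
These results have three limitations.
\begin{enumerate}
\item We do not compute the constants, so for $d=1$ Theorem \ref{thm:FL} remains sharper.
\item We do not exclude the full normalisers. Thus \eqref{eq:announced} gives a stronger conclusion where it applies, and our gain is the range of primes between $d^{2+\varepsilon}$ and $d^4$. Dropping the hypothesis $K=\Q(j(E))$ would amount to excluding the full normalisers, since such an image becomes a proper subgroup over a quadratic extension.
\item We do not know the optimal exponent. It is at least $1/2$. Indeed, by Riemann--Roch the function field of $X_{ns}(p)$ is generated over $\Q(j)$ by a function of degree $O(p^2)$. Its fibres over $\Q$ contain infinitely many non-CM points $P$ with $\Q(P)=\Q(j(P))$.
\end{enumerate}
\end{remark}

Let us explain the proof. It uses neither the integrality of $j(E)$ nor Runge's method. As in the work of Mazur \cite{Mazur77} and Merel \cite{Merel}, the arithmetic input is that rational points of a modular Jacobian are torsion on the factors with $L(f,1)\neq0$. We exploit this through N\'eron--Tate heights instead of reduction modulo a prime. There are three ingredients.
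\begin{itemize}
\item We prove a form of Mumford's gap inequality \cite{Mumford} on $X(p)$ with a very small error: the height pairing of two distinct points is at most $O((h+\log p)/p^3)$, where $h$ bounds the heights of their $j$-invariants. By contrast, a single point has height about $h(j)/6$.
\item The functional equation of modular forms yields a relation with \emph{positive} coefficients among Hecke correspondences. It turns the one-sided gap inequality into a bound for absolute values. A congruence between two elliptic curves is counted about $\sqrt p$ times in this relation, once for each small multiple of it, and this saving is the source of the exponent $2$. The description of local heights by homomorphisms modulo prime powers is in the spirit of Gross and Zagier \cite{GZ}.
\item If the image is a proper subgroup of the normaliser, the Galois orbit of $E$ gives a divisor on which the approximate functional equation for $L(f,1)$ is not a tautology. By the previous estimates, the points of this divisor and their Hecke translates behave like orthogonal vectors. This is incompatible with the vanishing of the central values.
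\end{itemize}

Section \ref{sec:prelim} fixes notation and recalls the results we quote. Section \ref{sec:local} contains the estimates for local heights. Section \ref{sec:orth} proves almost orthogonality, and Section \ref{sec:end} deduces the two theorems.

\section{Preliminaries}\label{sec:prelim}

Throughout, $p$ is a prime larger than a suitable absolute constant. Implied constants are effective, and absolute unless a subscript says otherwise. We write $h$ for the absolute logarithmic height on $\mathbb P^1(\overline\Q)$, defined with the Euclidean norm at the infinite places. We need two estimates for it.

\begin{theorem}\label{thm:heights}
\begin{enumerate}
\item If $E$ and $E'$ are related by an isogeny of degree $m$, then $|h(j(E))-h(j(E'))|\le12\log m+O(1)$.
\item If $E$ is a non-CM elliptic curve over a field of degree $d$, and $\im\rho_{E,p}$ lies in the normaliser of a Cartan subgroup, then $p\ll d\,(h(j(E))+\log p)$.
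\end{enumerate}
\end{theorem}
Part (1) is \cite[Theorem 1.1]{Pazuki}. Part (2) follows from \cite[Theorem 5.2]{LeFourn}, because the stable Faltings height is at most $h(j)/12+O(1)$; see also \cite[Theorem 4.1]{FL}.

\subsection{The curve $X(p)$ and its Jacobian}

Let $X(p)$ be the smooth projective curve over $\Q$ whose non-cuspidal points are the classes of pairs $x=(E,\beta)$, with $\beta:E[p]\xrightarrow{\sim}\F_p^2$. We put $h(x)=h(j(x))$. By a \emph{non-CM point} we mean a non-cuspidal $\overline\Q$-point with $\operatorname{End}E=\Z$.

The group $\GL_2(\F_p)$ acts over $\Q$ by $\gamma x=(E,\gamma\beta)$, and the stabiliser of a non-CM point is $\{\pm1\}$. There are $p-1$ geometric components, permuted through the determinant. Each of them is defined, together with its cusps, over $\Q(\zeta_p)$. It is a Galois cover of the $j$-line with group
\[
\Gamma=\SL_2(\F_p)/\{\pm1\},\qquad n:=|\Gamma|=p(p^2-1)/2 .
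\]

For $p\nmid m$, let $T_mx=\sum(E',\beta\circ\pi^{-1})$, where $\pi:E\to E'$ runs over the quotients by the $\sigma(m)=\sum_{k\mid m}k$ subgroups of order $m$. Let $T_m^{\mathrm{cyc}}$ be the same sum over cyclic subgroups. We set both operators equal to $0$ if $p\mid m$. If $\langle r\rangle$ denotes the scalar matrix $r^{-1}$, then for $p\nmid m$ we have $T_m=\sum_{r^2\mid m}\langle r\rangle T^{\mathrm{cyc}}_{m/r^2}$, and the transpose of $T_m$ is $T_m^*=\langle m\rangle^{-1}T_m$. These operators commute with each other and with $\GL_2(\F_p)$, and
\begin{equation}\label{eq:euler}
\sum_m T_m m^{-s}=\prod_{\ell\ne p}\bigl(1-T_\ell\ell^{-s}+\langle\ell\rangle\ell^{1-2s}\bigr)^{-1}.
\end{equation}
Sums over the points of an effective divisor are always taken with multiplicity.

Let $J=\operatorname{Pic}^0X(p)$, and give $V=J(\overline\Q)\otimes\C$ the Hermitian N\'eron--Tate pairing. Different components of $X(p)$ contribute orthogonal subspaces. For a point $x$, let $[x]\in V$ be the class of $x$ minus a cusp on the same component. By the Manin--Drinfeld theorem the choice of cusp is irrelevant, so $x\mapsto[x]$ commutes with Galois, with $\GL_2(\F_p)$ and with the $T_m$.

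By Eichler--Shimura theory there is an orthogonal decomposition $V=\bigoplus_fV_f$, where $T_m$ acts on $V_f$ as $a_m(f)$ for $p\nmid m$. Here $f$ runs over the newforms of weight $2$ whose automorphic representation $\pi_f$ has vectors fixed by the principal congruence subgroup of level $p$. These vectors form a representation $\tau_f$ of $\GL_2(\F_p)$, and $V_f$ is a sum of copies of it. Either $f$ has level $p^2$ and $a_p(f)=0$, or $f$ has level $p$. In the second case $\tau_f$ is determined by its central character $\omega$. If $\omega=1$ it is the Steinberg representation and $|a_p(f)|=1$; otherwise it is the principal series attached to $(1,\omega)$ and $|a_p(f)|=\sqrt p$.

The next statement follows from Kato's theorem \cite[Corollary 14.3]{Kato}, together with Shimura's theorem that the non-vanishing of $L(f,1)$ is invariant under conjugation of $f$.

\begin{theorem}[Kato]\label{thm:kato}
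If $L(f,1)\neq0$, then every element of $J(\Q)\otimes\C$ has zero component in $V_f$.
\end{theorem}

\subsection{The functional equation}

Fix a Cartan subgroup $C=\mathcal A^\times$, where $\mathcal A\subset M_2(\F_p)$ is isomorphic to $\F_{p^2}$ or to $\F_p\times\F_p$. Its normaliser is $N=C\cup wC$, with $w^2=1$. Call a character $\chi$ of $C$ \emph{primitive} if it is non-trivial on the multiplicative group of each field factor of $\mathcal A$. With $\psi(t)=e^{2\pi it/p}$ and $X>0$, put
\[
e_\chi=\sum_{\gamma\in C}\chi(\gamma)\gamma,\qquad W=\frac1{p^2}\sum_{\gamma\in\GL_2(\F_p)}\psi(\tr\gamma)\gamma^{-1},
\]
\[
\Theta(X)=\sum_me^{-2\pi m/X}T_m,\qquad \cL(X)=\sum_m\frac{e^{-2\pi m/X}}{m}T_m .
\]
The central element $W$ is a normalised non-abelian Gauss sum. By Kondo's evaluation \cite{Kondo}, it acts on each irreducible representation by a scalar of absolute value at most $1$.

\begin{lemma}\label{lem:fe}
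\begin{enumerate}
\item If $\chi$ is primitive, the coefficients of $We_\chi$ in the group ring have absolute value at most $1/p$.
\item If $f$ has level $p^2$, then on $V_f$ we have $We_1=we_1$ and
\[
\bigl(\Theta(X)+(X/p)^2w\,\Theta(p^2/X)\bigr)e_1=0,\qquad \cL(X)-W\cL(p^2/X)^*=L(f,1).
\]
\item If $f$ has level $p$, then $\cL(X)$ acts on $V_f$ by a scalar of size $O(\sqrt p)$. If also $e_1V_f\neq0$, then $\Theta(X)$ acts by a scalar of size $O(p)$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) The coefficient of $\delta$ in $We_\chi$ is $p^{-2}\sum_{c\in C}\chi(c)\psi(\tr(c\delta^{-1}))$. The sum is a Gauss sum for $\mathcal A$, of absolute value $p$ or $0$.

(2) The orthogonal complement of $\mathcal A$ for the trace form is $w\mathcal A$. By the same formula, $We_1-we_1$ is a multiple of the sum of all group elements, plus, in the split case, multiples of the sums over two cosets of Borel subgroups. These sums kill $V_f$, since $\tau_f$ has no vector fixed by a Borel subgroup.

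Let $\epsilon_f$ be the root number of $f$. The archimedean root number is $-1$, so the local root number at $p$ is $-\epsilon_f$. The local $L$-factor at $p$ is $1$, and the central character of $\pi_{f,p}$ is trivial on $p$. Apply the local functional equation of Godement and Jacquet \cite[Theorem 3.3]{GJ} to the indicator function of $U=1+pM_2(\Z_p)$. On $U$-fixed vectors it gives the identity of power series
\[
-\epsilon_f=\frac1{p^2\operatorname{vol}(U)}\int_{M_2(\Z_p)\cap\GL_2(\Q_p)}\psi(\tr g\bmod p)\,\pi_{f,p}(g)^{-1}\,t^{v_p(\det g)}\,d^\times g .
\]
Its constant term says that $W=-\epsilon_f$ on $V_f$. (The dual convention for $\tau_f$ would replace $\gamma^{-1}$ by $\gamma$ in $W$, which affects nothing in this paper.) Hecke's functional equation now reads
\[
\Theta(X)=-(X/p)^2\,W\,\Theta(p^2/X)^*\quad\text{on }V_f .
\]
On $e_1V_f$ the scalar matrices act trivially, so $T_m^*=T_m$, and the first identity follows. For the second, split the integral $L(f,1)=2\pi\int_0^\infty f(iy)\,dy$ at $y=1/X$.

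(3) The bound $|a_m(f)|\le\sigma(m)$ gives $f(i/X)\ll X^2$. The functional equation in level $p$ then gives $f(i/X)\ll(X^2/p)(p/X)^2=p$. Hence
\[
l(X):=\sum_{m\ge1}\frac{a_m(f)}me^{-2\pi m/X}=2\pi\int_0^Xf(i/t)\frac{dt}{t^2}\ll\sqrt p .
\]
The two scalars are $l(X)-a_p(f)\,l(X/p)/p$ and $f(i/X)-a_p(f)f(ip/X)$. Finally, $e_1V_f\neq0$ forces $\omega=1$, hence $|a_p(f)|=1$.
\end{proof}

In the non-split case, the first identity in (2) also reflects Chen's description \cite{Chen} of the Jacobians of non-split Cartan curves.

\subsection{Isogenous conjugates}

For non-CM curves $E,E'$ over $\overline\Q$, let $D(E,E')$ be the least degree of an isogeny between them, or $\infty$ if there is none. We use the same notation for non-CM points of $X(p)$. Put
\[
\Xi(E)=\sum_{E'}D(E,E')^{-1/2}\ge1,
\]
where $j(E')$ runs over the distinct conjugates of $j(E)$. We bound $\Xi(E)$ using the Galois action on isogeny trees, as in Elkies \cite{Elkies}.

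\begin{lemma}\label{lem:xi}
If $j(E)$ has degree $d$, then $\Xi(E)\ll_\eta d^\eta$ for every $0<\eta<1$.
\end{lemma}
\begin{proof}
The curves isogenous to $E$, taken modulo isogenies of degree prime to $\ell$, are the vertices of an $(\ell+1)$-regular tree, and $D=\prod_\ell\ell^{\operatorname{dist}_\ell}$. The Galois stabiliser of the isogeny class acts on each tree. It acts transitively on the set $S$ of conjugates isogenous to $E$. The image $S_\ell$ of $S$ in the $\ell$-th tree is a finite orbit, so it lies on a sphere centred at a vertex or at the midpoint of an edge. Hence at most $\ell^{k/2}$ points of $S_\ell$ are at distance $k$ from $E$. For a subset $A\subseteq S_\ell$ with $a$ elements, it follows that
\[
\sum_{b\in A}\ell^{-\operatorname{dist}_\ell(E,b)/2}\le1+\sum_{k\ge1}\min(1,a\ell^{-k/2})\le1+\frac{a^\eta}{\ell^{\eta/2}-1}.
\]
If $a=1$, the left side is at most $1$. So it is always $O_\eta(a^\eta)$, and it is at most $a^\eta$ once $\ell$ is large in terms of $\eta$.

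Now choose the coordinates of a point of $S$ one prime at a time. By transitivity, the number $a_\ell$ of choices at $\ell$ does not depend on the earlier choices, and $\prod a_\ell=|S|\le d$. Multiplying the local bounds proves the lemma.
\end{proof}

\section{Local analysis}\label{sec:local}

Fix a component $\cX$ of $X(p)$. We work over a number field $F\supseteq\Q(\zeta_p)$, enlarged as needed. For a place $v$ of $F$, the absolute value $|\cdot|=|\cdot|_v$ extends a standard one on $\Q$, and $n_v=[F_v:\Q_v]/[F:\Q]$. Put $\delta_v=\log p$ if $v\mid p\infty$ and $\delta_v=0$ otherwise, so that $\sum n_v\delta_v=2\log p$.

\subsection{Green functions and a gap inequality}

For $a,b\in\mathbb P^1$, let
\[
\lambda_v(a,b)=-\log\frac{|a_0b_1-a_1b_0|}{\|a\|\,\|b\|}\ge0,
\]
with the Euclidean norm for $v\mid\infty$ and the maximum norm otherwise. Then $\sum n_v\lambda_v(a,b)=h(a)+h(b)$ for $a\ne b$. Let $\nu_v$ be the Fubini--Study probability measure if $v\mid\infty$, and the Dirac mass at the Gauss point otherwise.

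Let $\cX_v$ be the Riemann surface or Berkovich curve attached to $\cX$ over $\C_v$. Let $g_v$ be the symmetric Green function of the measure $j^*\nu_v/n$ (see \cite{Zhang,Thuillier}). Thus $dd^cg_v(x,\cdot)$ is $j^*\nu_v/n$ minus the Dirac mass at $x$, and the singularity at a classical point is $-\log|z|$. The function $g_v$ is invariant under $\Gamma$, and we fix its additive constant by
\begin{equation}\label{eq:trace}
\sum_{\gamma\in\Gamma}g_v(x,\gamma y)=\lambda_v(j(x),j(y)).
\end{equation}
The class $[x]$ is represented by $x-j^*(a)/n$ for any $a\in\mathbb P^1$. N\'eron's local decomposition therefore gives, for distinct $x,y\in\cX(\overline\Q)$,
\begin{equation}\label{eq:neron}
\langle[x],[y]\rangle=\frac{h(x)+h(y)}n-\sum_vn_vg_v(x,y).
\end{equation}

\begin{proposition}\label{prop:green}
There is an absolute constant $c_0$ such that $g_v\ge-c_0\delta_v/n$ for every $v$.
\end{proposition}
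\begin{proof}
\emph{Infinite places.} We use the truncation method of De Giorgi and Stampacchia. The measure $\nu=j^*\nu_v$ has mass $n$ and is bounded by an absolute multiple of the hyperbolic measure. By Selberg's eigenvalue bound $3/16$ \cite{Selberg}, the variance of a Lipschitz function $\phi$ satisfies $\min_c\int(\phi-c)^2d\nu\ll\int|\nabla\phi|^2$. Hence
\begin{equation}\label{eq:poincare}
\int\phi^2\,d\nu\ll\int|\nabla\phi|^2\qquad\text{if }\ \nu\{\phi=0\}\ge n/2 .
\end{equation}
Fix $x$ and put $u=ng_v(x,\cdot)$. Let $m$ be a median of $u$ for $\nu$, and let $b=-\inf u$. We must show $b\ll\log n$, and we may assume $b\ge1$. Green's formula gives $\int\nabla\phi\cdot\nabla u=2\pi\bigl(n\phi(x)-\int\phi\,d\nu\bigr)$.

For $t\ge0$ put $A(t)=\nu\{u<m-t\}$. The function $\phi=\min(s,(m-t-u)_+)$ has energy at most $2\pi sA(t)$, so \eqref{eq:poincare} gives $s^2A(t+s)\ll sA(t)$. Taking for $s$ a large constant, we get $A(t)\le ne^{-ct}$ with $c>0$ absolute.

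Let $u_*(a)$ be the minimum of $u$ on the fibre $j^{-1}(a)$. A minimum of superharmonic functions is superharmonic, so $dd^cu_*\le\nu_v$ on $\mathbb P^1$; the branch points are removable by continuity. Since $\lambda_v\ge0$ and $\int\lambda_v(a,\cdot)\,d\nu_v=1/2$, the Riesz representation gives $u_*\ge\int u_*\,d\nu_v-1/2$. Also $\nu_v\{u_*<m-t\}\le\min(1,A(t))$. Therefore
\begin{equation}\label{eq:b}
b\le-m+O(\log n).
\end{equation}

Next, $\phi=\min(s,(u-m)_+)$ has energy at most $2\pi ns$, so $\nu\{u>m+s\}\ll n/s$. By \eqref{eq:trace} we have $u-m\le n\bigl(\lambda_v(j(x),j(\cdot))+b\bigr)$, so the same measure is at most $ne^{-2(s/n-b)}$. Use the first bound for $1\le s\le n(b+\log n)$ and the second for larger $s$. As $\int u\,d\nu\ge0$, we obtain
\[
-nm\le\int(u-m)_+\,d\nu\ll n(\log n+\log b).
\]
With \eqref{eq:b}, this gives $b\ll\log n$.

\emph{Finite places.} Let $\Sigma\subset\cX_v$ be the fibre above the Gauss point. By the minimum principle in each variable, $g_v$ attains its minimum on $\Sigma\times\Sigma$. The matrix $(g_v(\xi,\xi'))_{\xi,\xi'\in\Sigma}$ is the Gram matrix of the functions $g_v(\xi,\cdot)$ for the Dirichlet pairing, and its diagonal is constant because $\Gamma$ is transitive on $\Sigma$. So $g_v\ge-g_v(\xi,\xi)$ for any $\xi\in\Sigma$.

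If $v\nmid p$, then $\Sigma$ is one point, by good reduction, and $g_v(\xi,\xi)=0$ by \eqref{eq:trace}. If $v\mid p$, then $\Sigma$ has $p+1$ points, one for each Igusa component \cite[Theorem 13.7.6]{KM}. Each of the $(p^2-1)/2$ cusps lies in its own open disc above $\{|j|>1\}$, with boundary point in $\Sigma$. So two distinct cusps $c,c'$ share a boundary point $\xi$, and then $g_v(c,c')=g_v(\xi,\xi)$. Apply \eqref{eq:neron} to $c,c'$ over $\Q(\zeta_p)$, which has a single place above $p$. It gives $\sum n_vg_v(c,c')=0$. The lower bounds at the other places now yield $g_v(\xi,\xi)\ll(\log p)/n$.
\end{proof}

Put $\tilde g_v=g_v+(c_0+1)\delta_v/n\ge\delta_v/n$ and $I(x,y)=\sum n_v\tilde g_v(x,y)$. For distinct points on the same component, \eqref{eq:neron} becomes the gap inequality
\begin{equation}\label{eq:gap}
\langle[x],[y]\rangle=\frac{h(x)+h(y)+2(c_0+1)\log p}{n}-I(x,y),\qquad I(x,y)\ge0 .
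\end{equation}

\subsection{A disc around each point}

To each place $v$ and each non-CM point $x=(E,\beta)$ of $\cX$ we attach an open disc $U\subset\cX_v$ containing $x$. For $v\mid\infty$ we uniformise $\cX_v$ so that $x$ corresponds to a point $\tau$ of the standard fundamental domain. There are three cases.

\smallskip
(a) \emph{Either $v$ is finite and $|j(x)|>1$, or $v\mid\infty$ and $\Im\tau\ge2$.} We take the disc around a cusp given by $|q^{1/p}|<1$ in the Tate uniformisation, respectively by the half-plane $\Im>1$.

\smallskip
(b) \emph{$v\mid\infty$ and $\Im\tau<2$.} Fix once and for all finitely many hyperbolic discs, each disjoint from its $\SL_2(\Z)$-translates with other centres, such that the concentric discs of half the radius cover this part of the fundamental domain. We take the image of one whose smaller disc contains $\tau$.

\smallskip
(c) \emph{$v$ is finite and $|j(x)|\le1$.} We may assume that $E$ has good reduction over the ring of integers $\cO$ of $F_v$. Write $y\equiv x\pmod\varpi$ if there is an isomorphism of the two elliptic curves over $\cO/\varpi$ that matches the marked $p$-torsion sections. By \cite[IV.6.1]{Silverman},
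\begin{equation}\label{eq:torsion}
\text{a non-zero $r$-torsion point is non-zero modulo $\varpi$ if $|\varpi|<|r|$.}
\end{equation}
Let $\mathcal E/\cO[[t]]$ be the universal deformation of the special fibre $\bar E$, with $\mathcal E_0=E$. Lift $R\in E[p]$ to a section $\tilde R$ of $\mathcal E$. Then $p\tilde R$ lies in the formal group and vanishes at $t=0$. For $|t|<|p|^2$ we can divide it by $p$ in the formal group, using the logarithm if $v\mid p$. Subtracting the result from $\tilde R$ gives a $p$-torsion section. We obtain an analytic map $t\mapsto x_t$ on $|t|<|p|^2$, and by \eqref{eq:torsion} it satisfies
\begin{equation}\label{eq:deform}
\begin{gathered}
x_t\equiv x\pmod{t/p},\\
y\equiv x\pmod\varpi,\ \ |\varpi|<|p|^2\quad\Longrightarrow\quad y=x_t\ \text{ with }|t|\le|\varpi| .
\end{gathered}
\end{equation}
This map is injective. Indeed, if $x_t=x_{t'}$ with $t\neq t'$, we get an automorphism $u\ne1$ of $E$ modulo some $\varpi$ with $|\varpi|<|p|$ that fixes the $p$-torsion sections. These sections are then killed by $\deg(u-1)\le4$, contradicting \eqref{eq:torsion}. We let $U$ be the image of the map.

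\smallskip
In all cases, let $G_v(x,\cdot)$ be the Green function of $U$ with pole at $x$, extended by zero to the rest of $X(p)$. In case (c), for example, $G_v(x,x_t)=\log(|p|^2/|t|)$.

\begin{lemma}\label{lem:disc}
Let $x,y$ be non-CM points of $\cX$.
\begin{enumerate}
\item We have $G_v(x,\cdot)\le\tilde g_v(x,\cdot)$, and $\sum_{\gamma\in\Gamma,\ \gamma y\ne x}(\tilde g_v-G_v)(x,\gamma y)\ll\delta_v$.
\item With $j=j(x)$, we have
\[
\sum_{\gamma\in\Gamma\setminus\{1\}}G_v(x,\gamma x)=\tfrac23\lambda_v(j,0)+\tfrac12\lambda_v(j,1728)+\bigl(1-\tfrac1p\bigr)\lambda_v(j,\infty)+O(\delta_v).
\]
\item At most $24$ elements $\gamma\in C$ send a given non-CM point of $X(p)$ into $U$.
\end{enumerate}
\end{lemma}
\begin{proof}
For finite $v$, the difference $(\tilde g_v-G_v)(x,\cdot)$ is harmonic on $U$. For $v\mid\infty$ it is harmonic up to a function of size $O(1/n)$, which comes from a potential of $\nu_v$ on $j(U)$. Since $\tilde g_v\ge\delta_v/n$, the minimum principle gives $G_v\le\tilde g_v$. By \eqref{eq:trace}, and by continuity when $j(y)=j(x)$, the rest of (1) follows from
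\begin{equation}\label{eq:lower}
\sum_{\gamma\in\Gamma}G_v(x,\gamma y)\ge\lambda_v(j(x),j(y))-O(\delta_v).
\end{equation}

In cases (a) and (b), $U$ is a component of $j^{-1}(j(U))$, and $j:U\to j(U)$ is $z\mapsto z^e$ in suitable unit disc coordinates, with $e\in\{1,2,3,p\}$. The left side of \eqref{eq:lower} is the Green function of $j(U)$. For finite $v$ it equals $\lambda_v$. For $v\mid\infty$ it equals $\lambda_v+O(1)$, because $j(U)$ belongs to a fixed finite family and $j(x)$ lies in a fixed compact subset of it. The sum in (2) is over the rotations $\zeta z$ with $\zeta^e=1$, $\zeta\ne1$, and equals $-(1-1/e)\log|z^e|+O(\delta_v)$. This proves (2). Part (3) holds because the stabiliser of $U$ in $\Gamma$ has order $e$ and $p\nmid|C|$.

In case (c), the map $t\mapsto j(\mathcal E_t)$ is the quotient of the disc $|t|<1$ by $A=\operatorname{Aut}(\bar E)/\{\pm1\}$, a group of order at most $12$ \cite[\S8.2]{KM}. This gives (3). If $\lambda_v(j(x),j(y))>0$, then $j(y)=j(\mathcal E_t)$ for some $t$, and $|j(x)-j(y)|=\prod_{u\in A}|u(t)|$. The left side of \eqref{eq:lower} is $\sum_u\log^+(|p|^2/|u(t)|)=\lambda_v(j(x),j(y))+O(\delta_v)$. Letting $t\to0$ shows that the sum in (2) is $-\log|(dj/dt)(0)|+O(\delta_v)$. Under the Kodaira--Spencer isomorphism $dj$ corresponds to $\pm c_4^2c_6/\Delta$, so $|(dj/dt)(0)|=|j|^{2/3}|j-1728|^{1/2}$, as required.
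\end{proof}

\begin{corollary}\label{cor:norm}
For non-CM points $x,y$ of $X(p)$ we have
\begin{gather}
\tfrac17h(x)-O(\log p)\le\|[x]\|^2\ll h(x)+\log p,\label{eq:norm}\\
\sum_{\gamma\in\GL_2(\F_p)}|\langle[x],[\gamma y]\rangle|\ll h(x)+h(y)+\log p .\label{eq:l1}
\end{gather}
\end{corollary}
\begin{proof}
We have $\sum_{\gamma\in\Gamma}[\gamma x]=0$, since the $j$-line has genus $0$. Pair this with $[x]$ and use \eqref{eq:gap} and Lemma \ref{lem:disc}. The result is $\|[x]\|^2=(\frac16-\frac1p+\frac2n)h(x)+O(\log p)$.

The pairings in \eqref{eq:l1} add up to zero, so it suffices to bound the positive ones. Only $2n$ of the points $\gamma y$ lie on the component of $x$. We apply \eqref{eq:gap} to those different from $x$, and \eqref{eq:norm} to the at most two others.
\end{proof}

\subsection{Isogenous points that are close}

If two isogenous points are close at $v$, then their curves are related both by the isogeny and by an approximate isomorphism. Linear combinations of the two maps produce many more close points.

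\begin{lemma}\label{lem:amplify}
Let $x=(E,\beta)$ and $y=(E',\beta')$ be distinct non-CM points. Let $\varphi:E'\to E$ be a cyclic isogeny of degree $D\le p/100$ such that $\gamma_0=\beta\varphi\beta'^{-1}$ lies in $C$. Then, for every $v$,
\[
G_v(x,y)\ll\frac{\sqrt D}p\sum_{m<p}\ \sum_{\substack{z\in e_1T_my\\ z\ne x}}G_v(x,z)+R_v,\qquad R_v=\frac{\lambda_v(j(x),\infty)}p+\delta_v+\log^+\frac1{|D|}.
\]
\end{lemma}
\begin{proof}
We may assume $y\in U$. We show that either $G_v(x,y)\ll R_v$, or there are $\gg p/\sqrt D$ subgroups of $E'$, of orders $m<p$, each of which gives a point $z\in e_1T_my$ with $G_v(x,z)\ge G_v(x,y)-O(R_v)$. This suffices: $z=x$ can occur only for the kernels of the multiples of $\varphi$, and there are at most $\sqrt{p/D}$ of these.

\emph{Finite $v$, case (a).} Let $t\ne t'$ be the values of $q^{1/p}$ at $x$ and $y$. An isogeny of Tate curves gives $t^{pa}=t'^{pb}$ with $ab=D$. If $a\ne b$, then $|t|\ne|t'|$. If $a=b$, then $t'/t\neq1$ is a root of unity of order dividing $pD$. In both cases $|t-t'|\ge|pDt|$, so $G_v(x,y)\ll R_v$.

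\emph{Case (c).} Write $y=x_t$ and $\varpi=t/p$. We may assume $|\varpi|<|p^2D|$, as otherwise $G_v(x,y)\ll R_v$. By \eqref{eq:deform} there is an isomorphism $\iota:E'\to E$ over $\cO/\varpi$ matching the level structures. We have
\begin{equation}\label{eq:form}
\deg(a\iota+b\varphi)=a^2+sab+Db^2,\qquad s\in\Z,\quad s^2\le4D .
\end{equation}
Suppose $s^2=4D$, so that $\varphi=r\iota$ over $\cO/\varpi$ with $r^2=D$. If $D=1$, then \eqref{eq:torsion} gives $y=x$. If $D>1$, then $\varphi(R)\ne0$ for some $R\in E'[r]$, because $\varphi$ is cyclic. But $\varphi(R)\equiv0\pmod\varpi$, contradicting \eqref{eq:torsion}. So the form \eqref{eq:form} is positive definite.

Consider the maps $\alpha=a\iota+b\varphi$ with
\begin{equation}\label{eq:box}
0<a<\tfrac12\sqrt p,\qquad 0<b<\tfrac12\sqrt{p/D},\qquad b\text{ even}.
\end{equation}
They have degree $m<p$. For fixed $b$, at least one of any three consecutive values of $a$ makes $m$ prime to the residue characteristic. This leaves $\gg p/\sqrt D$ maps, and at most $24$ of them have any given kernel. Each kernel is \'etale, so it lifts to the kernel of an isogeny $\pi:E'\to E''$ over $\cO$. The element $a+b\gamma_0\in\mathcal A$ is invertible, since $p\nmid m$. Put
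\begin{equation}\label{eq:z}
z=\bigl(E'',(a+b\gamma_0)\beta'\pi^{-1}\bigr)\in e_1T_my .
\end{equation}
The isomorphism induced by $\alpha$ shows that $z\equiv x\pmod\varpi$. By \eqref{eq:deform}, $G_v(x,z)\ge G_v(x,y)-\delta_v$.

\emph{Infinite $v$.} Choose a lift $\tau'$ of $y$ to the upper half-plane that minimises $\varrho=|\tau-\tau'|/|\tau-\overline{\tau'}|$. Then
\begin{equation}\label{eq:rho}
G_v(x,y)\le\log(1/\varrho)+O(R_v).
\end{equation}
In case (b) this follows by comparison with the Green function of the half-plane. In case (a) it follows from $G_v(x,y)\le2\pi\Im\tau/p+\log\bigl(2/|1-e^{2\pi i(\tau'-\tau)/p}|\bigr)$ and $2\pi\Im\tau=\lambda_v(j(x),\infty)+O(1)$. So we may assume $\varrho\le1/p$.

Let $\iota:E'\to E$ be the isomorphism of real tori that sends the basis $(1,\tau')$ to $(1,\tau)$. It matches the level structures. Give both tori their flat metrics of area $1$, and write $\alpha^+,\alpha^-$ for the linear and antilinear parts of a homomorphism $\alpha$ of real tori. Then $\deg\alpha=|\alpha^+|^2-|\alpha^-|^2$, $\varphi^-=0$ and $|\iota^-|/|\iota^+|=\varrho$. In particular $|\iota^-|\le2\varrho$. Formula \eqref{eq:form} holds again, because the integer $s$ satisfies $s^2\le4D/(1-\varrho^2)<4D+1$.

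Suppose $s^2=4D$ and put $r=s/2$. The map $\varphi-r\iota$ has degree $0$. It is non-zero, since $\varphi$ is cyclic and $y\ne x$. Both of its parts have absolute value at most $2|r|\varrho$. So $\varphi\iota^{-1}-r$ is a non-zero endomorphism of the lattice $\Z+\tau\Z$ with operator norm $O(\sqrt p\,\varrho)$. Evaluating it at $1$ and $\tau$ gives $\sqrt p\,\varrho|\tau|\gg1$. Thus $\log(1/\varrho)\le\log\Im\tau+O(\log p)\ll R_v$, and we conclude by \eqref{eq:rho}.

If $s^2<4D$, use the maps $\alpha$ in \eqref{eq:box}. Two of them with the same kernel differ by a root of unity in the imaginary quadratic field $\Q(\varphi\iota^{-1})$, so there are $\gg p/\sqrt D$ kernels. The point \eqref{eq:z} has a lift $\tau''$ with
\[
|\tau-\tau''|/|\tau-\overline{\tau''}|=|\alpha^-|/|\alpha^+|\le a|\iota^-|\le\sqrt p\,\varrho .
\]
The preimage of $U$ contains a hyperbolic disc of fixed radius about $\tau$. Hence $G_v(x,z)\ge\log(1/\varrho)-O(\log p)$, and we conclude by \eqref{eq:rho}.
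\end{proof}

\section{Almost orthogonality of Hecke translates}\label{sec:orth}

In this section $x=(E,\beta)$ and $y=(E',\beta')$ are non-CM points, possibly equal. We write $H=h(x)+h(y)+\log p$ and $D=D(x,y)$, and we put
\[
S_m=S_m(x,y)=\sum_{z\in e_1T_my,\ z\ne x}|\langle[x],[z]\rangle| .
\]
Our goal is the following estimate.

\begin{proposition}\label{prop:orth}
Let $1\le M\le\sqrt p$. Then
\[
\sum_m\frac{S_m}m\,e^{-2\pi m/p^{3/2}}\ll
\begin{cases}
H/\sqrt p&\text{if }D=\infty,\\
MH/\sqrt p+M\log p+H/\sqrt{DM}&\text{if }D<\infty .
\end{cases}
\]
\end{proposition}

We first show that the forms of level $p$ contribute little.

\begin{lemma}\label{lem:old}
Let $\chi$ be a character of $C$. Let $A$ be an operator that acts on each space $e_\chi V_f$ by a scalar. Assume that this scalar is $0$ if $f$ has level $p^2$, and has absolute value at most $B$ if $f$ has level $p$. Then $\langle[x],Ae_\chi[y]\rangle\ll BH/p$.
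\end{lemma}
\begin{proof}
The forms of level $p$ with $e_\chi V_f\ne0$ have the same central character, so they have the same representation $\tau_f=\tau$. Let $\Pi$ be its central idempotent and put $P=\Pi e_\chi$. Then $P/|C|$ is an orthogonal projection, and by Cauchy--Schwarz
\[
|\langle[x],Ae_\chi[y]\rangle|\le B\,\langle[x],P[x]\rangle^{1/2}\langle[y],P[y]\rangle^{1/2}.
\]
The group $C$ has at most three orbits on $\mathbb P^1(\F_p)$, so each of its characters occurs at most three times in $\tau$. The coefficients of $P$ are therefore at most $3|C|\dim\tau/|\GL_2(\F_p)|\ll1/p$ in absolute value. Now apply \eqref{eq:l1}.
\end{proof}

Suppose that $D$ is finite and prime to $p$, and let $\varphi:E'\to E$ have degree $D$. We say that $(x,y)$ has \emph{type $+$} if $\beta\varphi\beta'^{-1}\in C$, and \emph{type $-$} if $\beta\varphi\beta'^{-1}\in wC$. All other pairs have \emph{type $0$}. For the three types we put, respectively,
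\[
\Delta(X)=\sqrt{X/D},\qquad\Delta(X)=X^{3/2}/(p\sqrt D),\qquad\Delta(X)=0 .
\]
Define $s_m$ like $S_m$, with $T_m^{\mathrm{cyc}}$ in place of $T_m$. Since $C$ contains the scalars, $S_m=\sum_{r^2\mid m}s_{m/r^2}$ for $p\nmid m$.

\begin{lemma}\label{lem:mass}
We have
\begin{align}
\sum_me^{-2\pi m/X}S_m&\ll H\bigl(1+X^2/p^2+\Delta(X)\bigr)&&(1\le X\le p^2),\label{eq:mass}\\
\sum_{m\le X}\frac{s_m}{\sqrt m}&\ll\frac{H\,(1+\Delta(X))}{\sqrt X}&&(1\le X\le p).\label{eq:prim}
\end{align}
\end{lemma}
\begin{proof}
Lemmas \ref{lem:fe} and \ref{lem:old} give
\[
\bigl\langle[x],\bigl(\Theta(X)+(X/p)^2w\,\Theta(p^2/X)\bigr)e_1[y]\bigr\rangle\ll H(1+X^2/p^2).
\]
The left side is a combination of the real numbers $\langle[x],[z]\rangle$ with positive coefficients. To bound the sum of the absolute values of its terms, it suffices to bound the positive terms.

At most $(p+1)\sigma(m)$ points of $e_1T_my$, or of $we_1T_my$, lie on the component of $x$. By \eqref{eq:gap} and Theorem \ref{thm:heights}(1), those with $z\ne x$ satisfy $\langle[x],[z]\rangle\le O((H+\log m)/n)$. The positive terms among them therefore contribute $O(HX^2/p^2)$ to the first series and $O(H)$ to the second.

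A term with $z=x$ requires $m=Dr^2$, and then it has multiplicity at most $2$. It occurs in the first series only for type $+$, and in the second only for type $-$. By \eqref{eq:norm} and the bound $\sum_{r\ge1}e^{-2\pi ar^2}\ll a^{-1/2}$, these terms contribute $O(H\Delta(X))$. This proves \eqref{eq:mass}.

For $m\le X\le p$, the number $s_m$ occurs in $S_{mr^2}$ for every $r\le\sqrt{X/m}$. So the left side of \eqref{eq:mass} is $\gg\sum_{m\le X}s_m\sqrt{X/m}$, which gives \eqref{eq:prim}.
\end{proof}

For type $+$ and small $D$, the bound \eqref{eq:prim} saves nothing. Here we use Lemma \ref{lem:amplify}.

\begin{lemma}\label{lem:plus}
If $(x,y)$ has type $+$, then $S_1(x,y)\ll H/\sqrt p+\log p$.
\end{lemma}
\begin{proof}
If $D>p/100$, take $X=p$ in \eqref{eq:prim}. Otherwise, \eqref{eq:gap} and Lemma \ref{lem:disc}(1) give
\[
S_1\ll\frac H{p^2}+\log p+\sum_vn_v\sum_{\gamma\in C,\ \gamma y\ne x}G_v(x,\gamma y).
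\]
By Lemma \ref{lem:disc}(3), the inner sum has at most $24$ non-zero terms. Apply Lemma \ref{lem:amplify} to each of them, noting that $e_1T_m\gamma y=e_1T_my$. We have $\sum n_vR_v\ll H/p+\log p$. Moreover, $\sum n_vG_v(x,z)\le I(x,z)\le|\langle[x],[z]\rangle|+O(H/n)$ for the points $z$ that occur on the component of $x$. Hence
\[
S_1\ll\frac{\sqrt D}p\Bigl(H+\sum_{m<p}S_m\Bigr)+\frac Hp+\log p .
\]
Finally, $\sum_{m<p}S_m\ll H\sqrt{p/D}$ by \eqref{eq:mass}.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:orth}]
Put $X_0=p^{3/2}$. Put $X_1=\min(p,(p^2D)^{1/3})$ for type $-$, and $X_1=p$ otherwise. For $m>X_1$ we have
\[
\frac{e^{-2\pi m/X_0}}m\ll\int_{X_1}^{X_0}e^{-2\pi m/X}\frac{dX}{X^2}.
\]
By \eqref{eq:mass}, these $m$ contribute $O\bigl(H(p^{-1/2}+p^{-1/4}D^{-1/2})\bigr)$. This is acceptable because $M\le\sqrt p$. The remaining terms contribute $O\bigl(\sum_{m\le X_1}s_m/m\bigr)$.

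For types $0$ and $-$ we have $\Delta(X_1)\le1$, so \eqref{eq:prim} bounds this sum by $O(H/\sqrt{X_1})$. If $X_1=p$ we are done. Otherwise $X_1^{-1/2}=p^{-1/3}D^{-1/6}\le M/\sqrt p+1/\sqrt{DM}$, by the weighted inequality of arithmetic and geometric means.

For type $+$, \eqref{eq:prim} gives $\sum_{M<m\le p}s_m/m\ll HM^{-1/2}(p^{-1/2}+D^{-1/2})$. For $m\le M$, we have $s_m=\sum_{z\in T_m^{\mathrm{cyc}}y}S_1(x,z)$, and each pair $(x,z)$ has type $+$. By Lemma \ref{lem:plus}, $s_m\ll\sigma(m)(H/\sqrt p+\log p)$. Since $\sum_{m\le M}\sigma(m)/m\ll M$, the proposition follows.
\end{proof}

\section{Conclusion of the proof of Theorems \ref{thm:main} and \ref{thm:class}}\label{sec:end}

Let $E$ be a non-CM elliptic curve over $K=\Q(j(E))$, with $d=[K:\Q]$. Suppose that, in a basis $\beta$, the image of $\rho_{E,p}$ is a proper subgroup of $N$. Put $x=(E,\beta)$, $H=h(x)+\log p$ and $\Xi=\Xi(E)$. Let $d_1\le d$ be the number of conjugates of $j(E)$ whose curves are isogenous to $E$. We will prove that
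\begin{equation}\label{eq:final}
p\ll\Xi^{60}d^2+\Xi^{30}dd_1\log p .
\end{equation}
By Lemma \ref{lem:xi}, this gives $p\ll_\varepsilon d^{2+\varepsilon}$. If $d_1=1$, then $\Xi=1$ and it gives $p\ll d^2$. So \eqref{eq:final} implies Theorem \ref{thm:main}.

By Theorem \ref{thm:heights}(2) we have $H\gg p/d$. We may therefore assume that $h(x)/\log p$ exceeds a large absolute constant, as otherwise \eqref{eq:final} holds. By \eqref{eq:norm} and Theorem \ref{thm:heights}(1), we then have
\begin{equation}\label{eq:size}
\|[z]\|^2\asymp H\qquad\text{whenever }D(x,z)<p .
\end{equation}

\subsection{The divisor attached to a proper subgroup}

Put $G=\pm\im\rho_{E,p}$. This is still a proper subgroup of $N$, because $-1$ is a square in $N$ and so lies in every subgroup of index $2$. Choose Galois conjugates $x_1=x,x_2,\dots,x_d$ of $x$, one above each conjugate of $j(E)$. Since $K=\Q(j(E))$, the conjugates of $x$ above $j(x_i)$ form the single orbit $Gx_i$. Hence the divisor $Z_0=\sum_i\sum_{g\in G}gx_i$ is defined over $\Q$. We distinguish two cases.

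\smallskip
\emph{Case 1: $G\subseteq C$.} Put $\chi=1$, $X=p$ and $Z=\frac12\sum_i(e_1x_i-e_1wx_i)$. This is a multiple of $(1-w)e_1Z_0$.

\smallskip
\emph{Case 2: there is an element $g\in G\setminus C$.} Then $G\cap C\ne C$, so some character $\chi\ne1$ of $C$ is trivial on $G\cap C$. We can take $\chi$ primitive. This is automatic in the non-split case. In the split case conjugation by $g$ exchanges the two factors of $C$, so we may replace $(\chi_1,1)$ or $(1,\chi_1)$ by $(\chi_1,\chi_1)$. Put $X=p^{3/2}$ and $Z=\frac12\sum_i(e_\chi x_i+e_\chi gx_i)$. This is a multiple of $e_\chi Z_0$.

\smallskip
In both cases $[Z]\in J(\Q)\otimes\C$, and $Z=\sum_{y\in\mathcal Y}\pm\frac12e_\chi y$, where $\mathcal Y$ has two points above each conjugate of $j(E)$. Write $Z(z)$ for the coefficient of a point $z$ in $Z$, and likewise for other divisors. Then $Z(x)=1$. For every non-CM point $z$,
\begin{equation}\label{eq:coeff}
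\bigl|(\tfrac12e_\chi T_my)(z)\bigr|\le1,\quad\text{and this coefficient is $0$ unless }m=D(z,y)r^2\text{ for some }r\ge1 .
\end{equation}
So the formal sum $Z_\infty=\sum_mT_mZ/m$ has absolutely convergent coefficients. We show that its coefficients at points close to $x$ in the isogeny class are small.

\begin{lemma}\label{lem:small}
Let $1\le M\le\sqrt p$ and $D(x,z)\le Y<p$. Then
\[
Z_\infty(z)\ll\frac{Md}{\sqrt p}+\frac{Mdd_1\log p}p+\Xi\sqrt{Y/M}.
\]
\end{lemma}
\begin{proof}
We first claim that
\begin{equation}\label{eq:vanish}
\langle[z],\cL(X)[Z]\rangle\ll dH/\sqrt p .
\end{equation}
Let $Q=\cL(X)-W\cL(p^2/X)^*$. By Theorem \ref{thm:kato} and Lemma \ref{lem:fe}(2), the vector $Q[Z]$ has no component of level $p^2$.

In Case 1, on the components of $[Z]$ of level $p^2$ we have $W=w=-1$ and $T_m^*=T_m$, so $Q=2\cL(p)$ there. Thus $\cL(p)[Z]$ is unchanged if we replace $\cL(p)$ by $0$ in level $p^2$. Lemmas \ref{lem:fe}(3) and \ref{lem:old}, applied to each $y\in\mathcal Y$, give \eqref{eq:vanish}.

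In Case 2, the same argument gives $\langle[z],Q[Z]\rangle\ll dH/\sqrt p$. Here $p^2/X=\sqrt p$, and Lemma \ref{lem:fe}(1) with \eqref{eq:l1} gives
\[
\langle[z],W\cL(\sqrt p)^*[Z]\rangle\ll\frac dp\sum_m\frac{\sigma(m)}me^{-2\pi m/\sqrt p}(H+\log m)\ll\frac{dH}{\sqrt p}.
\]
This proves the claim.

Now expand the left side of \eqref{eq:vanish}. The point $z$ itself contributes a term of absolute value $\|[z]\|^2\,|(\cL(X)Z)(z)|$. We bound all other terms by Proposition \ref{prop:orth} for the pairs $(z,y)$ with $y\in\mathcal Y$. Exactly $2d_1$ of these pairs are isogenous, and $D(z,y)\ge D(x,y)/Y$. By \eqref{eq:size},
\[
(\cL(X)Z)(z)\ll\frac{Md}{\sqrt p}+\frac{Md_1\log p}H+\Xi\sqrt{Y/M}.
\]
Recall that $H\gg p/d$. Finally, by \eqref{eq:coeff}, the difference between $Z_\infty(z)$ and $(\cL(X)Z)(z)$ is $O\bigl(d\sum_r\min(r^{-2},X^{-1})\bigr)=O(d/\sqrt p)$.
\end{proof}

\subsection{Recovering the divisor}

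To recover $Z(x)=1$ from $Z_\infty$, we use a truncated M\"obius inversion, as one does when mollifying $L$-values. For squarefree $k<p$, put $P_k=\prod_{\ell\mid k}(T_\ell-\langle\ell\rangle)/\ell$. By \eqref{eq:euler} we have $P_kZ_\infty=\sum_{k\mid m}T_mZ/m$. Hence, for $1\le Y<p$,
\begin{equation}\label{eq:mobius}
\sum_{k\le Y}\mu(k)\,(P_kZ_\infty)(x)=1+\sum_{m>Y}\frac{(T_mZ)(x)}m\sum_{k\mid m,\ k\le Y}\mu(k).
\end{equation}
The inner sum on the right is $O(m^{1/8})$. By \eqref{eq:coeff}, the sum over $m$ is therefore
\[
\ll Y^{-1/4}\sum_{y\in\mathcal Y}\sum_{r\ge1}\bigl(D(x,y)r^2\bigr)^{-5/8}\ll\Xi Y^{-1/4}.
\]
On the left, $(P_kZ_\infty)(x)$ is a combination of values $Z_\infty(z)$ with $D(x,z)\le k$. The absolute values of its coefficients add up to at most $\prod_{\ell\mid k}(\ell+2)/\ell\le k$. Lemma \ref{lem:small} and \eqref{eq:mobius} thus give
\[
1\ll Y^2M\Bigl(\frac d{\sqrt p}+\frac{dd_1\log p}p\Bigr)+\frac{\Xi Y^{5/2}}{\sqrt M}+\frac\Xi{Y^{1/4}} .
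\]

Take $Y=(A\Xi)^4$ and $M=(A\Xi)^{22}$, where $A$ is a large absolute constant. If $M>\sqrt p$, then \eqref{eq:final} already holds. Otherwise these choices are admissible. The last two terms both equal $1/A$, so they can be absorbed in the left side. Since $Y^2M=(A\Xi)^{30}$, we obtain \eqref{eq:final}. This proves Theorem \ref{thm:main}.\qed

\begin{proof}[Proof of Theorem \ref{thm:class}]
We use the classification of subgroups in \cite[\S2]{Serre}. If $p$ divides the order of the image, then the image either contains $\SL_2(\F_p)$ or fixes exactly one line. Otherwise it lies in the normaliser of a Cartan subgroup, and Theorem \ref{thm:main} applies, or its projective image is $A_4$, $S_4$ or $A_5$.

In the last case every element has projective order at most $5$. The curve $E$ becomes semistable at a place above $p$ over a local field of absolute ramification index $e\le12d$. By a result of Serre (see \cite[p.~36]{Mazur77}), if $2e<p-1$ then the projective image of inertia contains an element of order at least $(p-1)/e$. So $p\le60d+1$, which is excluded by taking $c(\varepsilon)\ge61$.
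\end{proof}

\end{document}
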